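\documentclass[a4paper,11pt]{article}
\usepackage{parskip,amsmath,amssymb,amsthm,mathrsfs,enumitem,titlesec}
\numberwithin{equation}{section}
\titleformat{\section}[block]{\bfseries\filcenter}{\thesection\enspace}{.5em}{}
\titleformat{\subsection}[block]{\filcenter}{\thesubsection\enspace}{.5em}{}
\setlist{nosep}
\setenumerate[1]{label={(\arabic*)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\DT}{D_{T}(\Phi'_{\beta})}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

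\title{The Exact Range of Mitoma's Tightness Criterion on the Skorokhod Space on the Dual of a Nuclear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi$ be a locally convex space with its Mackey topology. We determine when uniform tightness of probability measures on the Skorokhod space $\DT$ follows from that of their one-dimensional projections. This happens exactly when $\Phi$ is nuclear and the uniform boundedness principle holds for operators from $\Phi$ into $L^{0}$. For quasi-(LB) spaces, which include all complete webbed spaces, it happens exactly when $\Phi$ is nuclear, barrelled and has an $\omega^{\omega}$-base. On a barrelled nuclear quasi-(LB) space without such a base, the criterion fails even if the Fourier transforms are assumed equicontinuous. This disproves the extensions of Mitoma's theorem that have been stated for general and for ultrabornological nuclear spaces. We also give a corrected criterion for every nuclear space, and prove L\'evy's continuity theorem, with no equicontinuity hypothesis, for every barrelled nuclear quasi-(LB) space.
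\end{abstract}

\section{Introduction}

Let $\Phi$ be a locally convex space with strong dual $\Phi'_{\beta}$, and let $\DT$ be the space of c\`adl\`ag maps $x:[0,T]\to\Phi'_{\beta}$ with the $J1$ topology. For $\phi\in\Phi$ write $\Pi_{\phi}x=x(\cdot)[\phi]$. Given probability measures $(\mu_{i}:i\in I)$ on $\DT$, consider the conditions:
\begin{enumerate}
\item[(W)] For each $\phi\in\Phi$, the family $(\mu_{i}\circ\Pi_{\phi}^{-1}:i\in I)$ is uniformly tight on $D_{T}(\R)$.
\item[(F)] The Fourier transforms $\widehat{\mu}_{i,t}(\phi)=\int e^{\mathrm{i}x(t)[\phi]}\,d\mu_{i}$, for $i\in I$ and $t\in[0,T]$, are equicontinuous at zero.
\end{enumerate}

Mitoma \cite{Mitoma} proved that (W) implies uniform tightness when $\Phi$ is a nuclear Fr\'echet space. Fouque \cite{Fouque} treated the strong duals of these spaces and their strict countable inductive limits. The criteria of Jakubowski \cite{Jak} and Kouritzin \cite{Kou} apply to much more general state spaces, but take compact containment as a hypothesis.

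The most general statements we know of are due to Fonseca-Mora \cite{FM}. His main theorem (Theorem 5.2 there) asserts that (F) and (W) imply uniform tightness for every nuclear $\Phi$. His Theorem 5.5 asserts that (F) may be omitted if $\Phi$ is also ultrabornological. Versions for continuous paths appear in \cite{FM2}.

The purpose of this article is to find exactly when (F) can be omitted. One would like the answer to be ``for every complete barrelled nuclear space''. That is false, and so are the two theorems of \cite{FM} just quoted: (F) and (W) together do not imply uniform tightness, even on a complete ultrabornological nuclear space (Example \ref{exTree}). The range of both criteria therefore has to be determined anew.

Our main result, Theorem \ref{thMain}, does this for Valdivia's quasi-(LB) spaces. This class contains every sequentially complete space that is webbed in the sense of De Wilde, and so the usual spaces of functions and distributions. For a barrelled nuclear space $\Phi$ in this class, the following are equivalent:
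\begin{itemize}
\item (F) and (W) imply uniform tightness;
\item (W) alone implies uniform tightness;
\item $\Phi$ has an $\omega^{\omega}$-base of neighborhoods of zero.
\end{itemize}
So in this class the hypothesis (F) can be removed on every space where the theorem of \cite{FM} is true. Nuclearity and barrelledness are themselves necessary for the second statement. The positive part covers all barrelled nuclear spaces that are countable projective limits of (LF)-spaces, among them the real-analytic functions and the space $\mathscr{O}_{M}$ of slowly increasing functions.

Three further results complete the picture. Theorem \ref{thCrit} is a necessary and sufficient criterion on an arbitrary nuclear space, in which a maximal condition replaces (F). Theorem \ref{thAll} characterizes, among all locally convex spaces, those for which (W) suffices. Theorem \ref{thLevy} shows that on a barrelled nuclear quasi-(LB) space, (W) always yields tight \emph{subsequences}. The weak convergence theorem thus survives even where the tightness criterion fails.

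The main work is a uniform boundedness principle in probability (Theorem \ref{thUB}) and its converse (Proposition \ref{prWild}). Barrelledness does not give the principle directly, because $L^{0}$ is not locally convex. We combine Nikishin's exhaustion argument \cite{Nik} with the classical argument for capacitability of Souslin sets. The dichotomy is modelled on Preiss's theorem \cite{Preiss} that a coanalytic metrizable space is Prokhorov if and only if it is Polish, and on Christensen's characterization of Polish spaces by their compact subsets \cite{Chr}. Neither result is used in the proofs. Theorem \ref{thCrit} is an adaptation of the argument of Minlos and Mitoma, which is also the one used in \cite{FM}.

The paper is arranged as follows. Sect.\ \ref{sePre} fixes notation. Uniform boundedness is studied in Sect.\ \ref{seUB}, tightness in Sect.\ \ref{seTight} and weak convergence in Sect.\ \ref{seWeak}. Sect.\ \ref{seEx} contains the examples and a comparison with \cite{FM}.

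\section{Preliminaries}\label{sePre}

\subsection{Locally Convex Spaces and Their Duals}

All locally convex spaces are real and Hausdorff; see \cite{Pietsch,Schaefer} for general facts. A \emph{disc} is a nonempty absolutely convex set. A \emph{Banach disc} is a bounded disc whose span is complete for its gauge. A \emph{neighborhood} always means a closed disc that is a neighborhood of zero. Every closed disc is the intersection of the neighborhoods that contain it. The polar of $U$ is denoted by $U^{\circ}$.

For a continuous seminorm $p$, let $\Phi_{p}$ be the associated Banach space and $(\Phi'_{p},p')$ its dual. For $p\le q$, let $i_{p,q}:\Phi_{q}\to\Phi_{p}$ be the canonical map. Recall that $\Phi$ is nuclear when every continuous seminorm is dominated by a Hilbertian one $p$, for which $i_{p,q}$ is Hilbert--Schmidt for some continuous Hilbertian $q\geq p$. In that case the polar $K$ of any neighborhood is a compact subset of some Hilbert space $\Phi'_{\varrho}$. Hence $\Phi'_{\varrho}$ and $\Phi'_{\beta}$ induce the same compact metrizable topology on $K$.

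Let $\N=\{1,2,\dots\}$ and order $\N^{\N}$ coordinatewise. Note that $\N^{\N}$ is order isomorphic to $(\N^{\N})^{\N}$ and to $\N\times(\N^{\N})^{\N}$. Let $\Seq$ be the set of finite sequences in $\N$, including $\emptyset$. We write $|s|$ for the length of $s$, $s\cat m$ for concatenation, $a|k$ for an initial segment, and $a\supseteq s$ if $a$ extends $s$.

\begin{defi}
$\Phi$ is a \emph{quasi-(LB) space} \cite{Val} if it is the union of an increasing family $(B_{a}:a\in\N^{\N})$ of Banach discs. An \emph{$\omega^{\omega}$-base} (or $\mathfrak{G}$-base \cite{CKS}) is a decreasing family $(U_{b}:b\in\N^{\N})$ of neighborhoods that is a base at zero.
\end{defi}

As is customary for such families, we put
\[
C_{s}=\bigcup_{a\supseteq s}B_{a},\qquad G_{u}=\bigcap_{b\supseteq u}U_{b}\qquad(s,u\in\Seq).
\]
These sets are discs, $C_{\emptyset}=\Phi$ and $C_{s}=\bigcup_{m}C_{s\cat m}$. If $s\le s'$ have the same length, then $C_{s}\subseteq C_{s'}$.

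If $a^{k}|k=a|k$ for all $k$, the sequence $(a^{k})$ has an upper bound in $\N^{\N}$. Hence any sequence $\phi_{k}\in C_{a|k}$ lies in a single $B_{a^{*}}$, and so is bounded. Likewise, if $\phi_{k}\notin kG_{b|k}$ for all $k$, then $\phi_{k}\notin kU_{b^{*}}$ for a single $b^{*}$, so the sequence is unbounded. It follows that for all $a,b\in\N^{\N}$ and every neighborhood $U$,
\begin{equation}\label{eqAbs}
C_{a|k}\subseteq kU\quad\text{and}\quad C_{a|k}\subseteq kG_{b|k}\qquad\text{for all large }k.
\end{equation}
The first inclusion does not require an $\omega^{\omega}$-base.

\subsection{Measures on the Skorokhod Space}

We use the following facts from \cite{Jak}. A continuous map $E\to F$ induces a continuous map $D_{T}(E)\to D_{T}(F)$. If $K\subseteq E$ is closed, then $D_{T}(K)$ is a closed subspace of $D_{T}(E)$, and it is Polish if $K$ is compact metrizable.

\begin{theo}[{\cite[Theorem 3.1]{Jak}}, compact case]\label{thJak}
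Let $K$ be compact metrizable and let $\mathbb{F}\subseteq C(K)$ separate points and be closed under addition. A family of probability measures on $D_{T}(K)$ is uniformly tight if, for each $f\in\mathbb{F}$, its image under $x\mapsto f\circ x$ is uniformly tight on $D_{T}(\R)$.
\end{theo}

For $x\in\DT$ put $x^{*}(\phi)=\sup_{t\le T}|x(t)[\phi]|$. This is a continuous function of $x$. So if $\mathcal{K}\subseteq\DT$ is compact, $\sup_{x\in\mathcal{K}}x^{*}$ is a finite lower semicontinuous seminorm. Consequently,
\begin{equation}\label{eqCpt}
\text{if $\Phi$ is barrelled, then }\mathcal{K}\subseteq D_{T}(U^{\circ})\text{ for some neighborhood }U.
\end{equation}

A \emph{random seminorm} is a map $N:\Phi\to L^{0}(\Omega,\mathscr{F},\Prob)$ with $N(r\phi)=|r|N(\phi)$ and $N(\phi+\psi)\le N(\phi)+N(\psi)$ a.s. Consider a family $(N_{i}:i\in I)$ of random seminorms on probability spaces $(\Omega_{i},\mathscr{F}_{i},\Prob_{i})$, and put
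\[
V_{i}(\phi)=\Exp_{i}[1\wedge N_{i}(\phi)],\qquad V=\sup_{i}V_{i}.
\]
We call $N_{i}$ \emph{continuous} if $V_{i}$ is continuous at zero, and hence everywhere. The family is \emph{pointwise bounded} if $V(r\phi)\to0$ as $r\to0$ for each $\phi$. It is \emph{equicontinuous} if $V$ is continuous at zero. These terms apply to linear maps $X_{i}:\Phi\to L^{0}$ through $N_{i}=|X_{i}|$.

For measures $\mu_{i}$ on $\DT$ we take $N_{i}(\phi)=x^{*}(\phi)$ under $\mu_{i}$. Condition (W) makes this family pointwise bounded. If $\Phi$ is barrelled and $\mu_{i}$ is Radon, then $N_{i}$ is continuous by \eqref{eqCpt}. Equicontinuity of the family is the \emph{maximal condition}:
\begin{enumerate}
\item[(M)] $\sup_{i}\int(1\wedge x^{*}(\phi))\,d\mu_{i}\to0$ as $\phi\to0$.
\end{enumerate}

\section{Uniform Boundedness in Probability}\label{seUB}

\begin{assu}
Throughout this section $\Phi$ is a barrelled quasi-(LB) space, and $(N_{i}:i\in I)$ is a pointwise bounded family of continuous random seminorms on $\Phi$.
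\end{assu}

\begin{theo}\label{thUB}\leavevmode
\begin{enumerate}
\item If $I=\N$, then $(N_{i})$ has an equicontinuous subsequence.
\item If $\Phi$ has an $\omega^{\omega}$-base, then the whole family is equicontinuous.
\end{enumerate}
\end{theo}

We need two lemmas. The first is Nikishin's argument \cite{Nik}, with explicit constants.

\begin{lemm}\label{leNik}
Let $N$ be a random seminorm and $C$ a disc such that $\Prob(N(\phi)>1)\le\eta$ for all $\phi\in C$. Then there is an event $\Omega'$ with $\Prob(\Omega')\ge1-2\eta$ and $\Prob(\Omega'\cap\{N(\phi)>R\})\le1/R$ for all $\phi\in C$ and $R>0$.
\end{lemm}

\begin{proof}
Call an event $E$ bad if $\Prob(E)>0$ and $N(\phi)>1/\Prob(E)$ a.s.\ on $E$ for some $\phi\in C$. Take a maximal disjoint family $(E_{j})$ of bad events, with corresponding vectors $\phi_{j}$. For any signs $\sigma_{j}$, the vector $\psi=\sum_{j\le m}\sigma_{j}\Prob(E_{j})\phi_{j}$ lies in $C$. If $\psi'$ is obtained by changing the $j$-th sign, then $N(\psi)+N(\psi')>2$ a.s.\ on $E_{j}$. So on $E_{j}$ at least half of the choices of signs give $N(\psi)>1$. Averaging over the signs, $\frac12\sum_{j\le m}\Prob(E_{j})\le\eta$.

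Let $\Omega'$ be the complement of $\bigcup_{j}E_{j}$. If $\Omega'\cap\{N(\phi)>R\}$ had probability greater than $1/R$, it would be bad, against maximality.
\end{proof}

Let $\mathfrak{A}=\prod_{i}\mathscr{F}_{i}$, with coordinatewise set operations and largest element $\Omega=(\Omega_{i})$. For $A=(A_{i})\in\mathfrak{A}$ put
\[
c(A)=\sup_{i}\Prob_{i}(A_{i}),\qquad V_{A}(\phi)=\sup_{i}\Exp_{i}[\one_{A_{i}}(1\wedge N_{i}(\phi))].
\]
The function $V_{A}$ is subadditive and lower semicontinuous. A set $C\subseteq\Phi$ is \emph{$A$-bounded} if $\sup_{\phi\in C}V_{A}(r\phi)\to0$ as $r\to0$.

Subsets, multiples, finite sums and closures of $A$-bounded sets are $A$-bounded. For fixed $C$, the elements $A$ such that $C$ is $A$-bounded form an ideal of $\mathfrak{A}$. Moreover,
\begin{equation}\label{eqSum}
\text{countably many $A$-bounded discs $W_{m}$ are absorbed by one $A$-bounded disc.}
\end{equation}
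Indeed, choose $r_{m}>0$ with $V_{A}\le2^{-m}$ on $r_{m}W_{m}$. Then $\bigcup_{n}\sum_{m\le n}r_{m}W_{m}$ is $A$-bounded by dominated convergence.

\begin{lemm}\label{leKey}
Let $\mathcal{U}$ be an ultrafilter on $I$ and let $\epsilon>0$. There are discs $Z_{1}\subseteq Z_{2}\subseteq\cdots$ with union $\Phi$, and elements $A^{1}\supseteq A^{2}\supseteq\cdots$ of $\mathfrak{A}$, such that for every $m$ the disc $Z_{m}$ is $A^{m}$-bounded and $\lim_{\mathcal{U}}\Prob_{i}(A^{m}_{i})>1-\epsilon$.
\end{lemm}

\begin{proof}
\emph{Step 1.} Given $a\in\N^{\N}$ and $\eta>0$, we find $k$ and $A$ such that $C_{a|k}$ is $A$-bounded and $c(\Omega\setminus A)\le2\eta$.

By Lemma \ref{leNik}, applied to each $N_{i}/k$, it is enough to find $k$ with $V(\phi/k)\le\eta$ for all $\phi\in C_{a|k}$. If there is no such $k$, choose $\phi_{k}\in C_{a|k}$ with $V(\phi_{k}/k)>\eta$. All the $\phi_{k}$ lie in one Banach disc. The Banach space it spans is covered by the closed sets $\{\phi:V(\phi/n)\le\eta/2\}$, $n\in\N$. By Baire's theorem and subadditivity, $V\le\eta$ on a ball around zero in that space. This is a contradiction.

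\emph{Step 2.} Identify $\mathfrak{A}$ with the algebra of clopen subsets of its Stone space $\Xi$. The finitely additive probability $\lambda(A)=\lim_{\mathcal{U}}\Prob_{i}(A_{i})$ extends to a Radon probability on $\Xi$. For $s\in\Seq$ define the compact set
\[
F_{s}=\Xi\setminus\bigcup\{A:C_{s}\text{ is $A$-bounded}\}.
\]
Then $F_{s}\subseteq F_{s'}$ whenever $C_{s}\subseteq C_{s'}$. By Step 1, $\lambda(F_{a|k})\downarrow0$ for every $a$.

We claim that $Q=\bigcup_{a}\bigcap_{k}F_{a|k}$ has outer measure $\lambda^{*}(Q)=0$. Let $Q_{s}$ be the same union taken over those $a$ with $a(j)\le s(j)$ for $j\le|s|$. Then $Q_{\emptyset}=Q$, $Q_{s}\subseteq F_{s}$, and $Q_{s\cat m}\uparrow Q_{s}$ as $m\to\infty$. Outer measure is continuous along increasing unions. So if $\lambda^{*}(Q)>\delta>0$, we can choose $a$, one coordinate at a time, with $\lambda^{*}(Q_{a|k})>\delta$ for all $k$. This contradicts $\lambda(F_{a|k})\to0$.

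\emph{Step 3.} Choose a compact set $L\subseteq\Xi\setminus Q$ with $\lambda(L)>1-\epsilon$. For each $a$, the compact sets $L\cap F_{a|k}$ decrease to the empty set, so one of them is empty. Hence, if $s_{1},s_{2},\dots$ lists all $s$ with $L\cap F_{s}=\emptyset$, then $\bigcup_{j}C_{s_{j}}=\Phi$. By compactness and the ideal property, there is a clopen set $H^{j}\supseteq L$ such that $C_{s_{j}}$ is $H^{j}$-bounded. Take $Z_{m}=C_{s_{1}}+\dots+C_{s_{m}}$ and $A^{m}=H^{1}\cap\dots\cap H^{m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thUB}(1)]
Fix a free ultrafilter on $\N$. For each $l\in\N$, let $Z^{l}_{m}$ and $A^{l,m}$ be given by Lemma \ref{leKey} with $\epsilon=1/l$. Choose $i_{1}<i_{2}<\cdots$ such that $\Prob_{i_{n}}(A^{l,n}_{i_{n}})>1-1/l$ for all $l\le n$.

Now fix $l$. Choose $r_{m}>0$ with $V_{A^{l,m}}\le2^{-m}/l$ on $r_{m}Z^{l}_{m}$. Choose neighborhoods $Y_{m}$ on which $V_{i_{n}}\le2^{-m}/l$ for all $n\le\max(l,m)$. The disc
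\[
W=\bigcup_{k}\sum_{m\le k}(r_{m}Z^{l}_{m}\cap Y_{m})
\]
is absorbing. Let $\phi=\sum_{m}\phi_{m}\in W$. If $n\le l$, then $V_{i_{n}}(\phi)\le1/l$ by the choice of the $Y_{m}$. If $n>l$, discard the complement of $A^{l,n}_{i_{n}}$, which has probability less than $1/l$. On the remaining event, $\phi_{m}$ contributes at most $2^{-m}/l$: for $m<n$ because $A^{l,n}\subseteq A^{l,m}$, and for $m\ge n$ because $\phi_{m}\in Y_{m}$.

Thus $\sup_{n}V_{i_{n}}\le2/l$ on $W$, and so also on its closure. The closure is a barrel, hence a neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thUB}(2)]
Call $A\in\mathfrak{A}$ \emph{$s$-regular} if some $A$-bounded disc absorbs each point of $C_{s}$. Put
\[
d_{s}(A)=\inf\{c(A\setminus A'):A'\text{ is $s$-regular}\}.
\]
For $J\subseteq I$, let $A|J$ agree with $A$ on $J$ and be empty at the other indices. We have:
\begin{enumerate}[label=(\alph*)]
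\item $d_{s}(A)\le d_{s}(A')+c(A\setminus A')$ for all $A,A'$.
\item If $d_{s}(A)>0$, then $d_{s\cat n}(A)>0$ for some $n$.
\item $d_{s}(A|(J\cup J'))\le\max\{d_{s}(A|J),d_{s}(A|J')\}$.
\end{enumerate}
Property (a) is clear. For (b), suppose that for every $n$ there is an $(s\cat n)$-regular $A^{n}$ with $c(A\setminus A^{n})\le\epsilon2^{-n}$. Then $A'=\bigcap_{n}A^{n}$ is $s$-regular by \eqref{eqSum}, and $c(A\setminus A')\le\epsilon$. For (c) we may assume that $J$ and $J'$ are disjoint. If $A'$ and $A''$ are $s$-regular, then so is $(A'|J)\cup(A''|J')$, as one sees by intersecting the two discs. This gives (c).

It suffices to prove that $d_{\emptyset}(\Omega)=0$. Indeed, for each $\epsilon>0$ there are then an element $A$ with $c(\Omega\setminus A)\le\epsilon$ and an $A$-bounded absorbing disc. The closure of this disc is a neighborhood, and $V\le2\epsilon$ on a small multiple of it.

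Suppose that $d_{\emptyset}(\Omega)>0$. Call $(s,u,A,W)$ \emph{admissible} if $s,u\in\Seq$, $d_{s}(A)>0$, $W$ is a closed $A$-bounded disc, and
\begin{equation}\label{eqDom}
\text{every neighborhood containing $W$ contains $U_{b}$ for some $b\supseteq u$.}
\end{equation}
The quadruple $(\emptyset,\emptyset,\Omega,\{0\})$ is admissible. We show that from an admissible quadruple we can pass to another in which $s$ and $u$ are each extended by one term.

By (b), choose $s'=s\cat n$ with $\delta=d_{s'}(A)>0$. By (a) and (c), the sets $J$ with $d_{s'}(A|J)<\delta$ form a proper ideal on $I$. Let $\mathcal{U}$ be an ultrafilter disjoint from this ideal. Apply Lemma \ref{leKey} with $\epsilon=\delta/2$, and set
\[
J_{m}=\{i:\Prob_{i}(A^{m}_{i})>1-\delta/2\},\qquad\tilde{A}^{m}=(A\cap A^{m})|J_{m},\qquad W_{m}=\overline{W+Z_{m}}.
\]
Since $J_{m}\in\mathcal{U}$, (a) gives $d_{s'}(\tilde{A}^{m})\ge\delta/2$. Also $W_{m}$ is $\tilde{A}^{m}$-bounded.

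It remains to find $m$ such that \eqref{eqDom} holds for $u\cat m$ and $W_{m}$. If there is none, choose for each $m$ a neighborhood $O_{m}\supseteq W_{m}$ that contains no $U_{b}$ with $b\supseteq u\cat m$. The discs $W_{m}$ increase to $\Phi$, so each point lies in all but finitely many $O_{m}$. Hence $\bigcap_{m}O_{m}$ is a barrel, and therefore a neighborhood. It contains $W$, so it contains some $U_{b}$ with $b\supseteq u$. This contradicts the choice of $O_{m}$ for $m=b(|u|+1)$.

Iterating, we obtain $a,b\in\N^{\N}$ and admissible quadruples $(a|k,\,b|k,\,A^{(k)},\,W^{(k)})$. By \eqref{eqDom}, every neighborhood containing $W^{(k)}$ contains $G_{b|k}$, so $G_{b|k}\subseteq W^{(k)}$. By \eqref{eqAbs}, $C_{a|k}\subseteq kW^{(k)}$ for large $k$. Then $A^{(k)}$ is $(a|k)$-regular, which contradicts $d_{a|k}(A^{(k)})>0$.
\end{proof}

\section{Tightness of Probability Measures on the Skorokhod Space}\label{seTight}

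Call $\Phi$ a \emph{Mitoma space} if every family of Radon probability measures on $\DT$ that satisfies (W) is uniformly tight. The space $\Phi'_{\beta}$ depends only on the duality between $\Phi$ and $\Phi'$. So in characterizing this property we lose nothing by giving $\Phi$ its Mackey topology. Barrelled spaces and bornological spaces already carry that topology. Our main result is the following.

\begin{theo}\label{thMain}
Let $\Phi$ be a quasi-(LB) space with its Mackey topology. The following are equivalent:
\begin{enumerate}
\item $\Phi$ is a Mitoma space.
\item $\Phi$ is nuclear and barrelled, and every family of Radon probability measures on $\DT$ satisfying \textup{(F)} and \textup{(W)} is uniformly tight.
\item $\Phi$ is nuclear and barrelled, and has an $\omega^{\omega}$-base.
\end{enumerate}
If these conditions hold, then every Borel probability measure on $\DT$ is Radon. Hence an arbitrary family of Borel probability measures is uniformly tight if and only if it satisfies \textup{(W)}.
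\end{theo}

The proof is given at the end of the section. We begin with two results that do not require $\Phi$ to be quasi-(LB).

\subsection{General nuclear and locally convex spaces}

\begin{theo}\label{thCrit}
Let $\Phi$ be nuclear and let $(\mu_{i})$ be Radon probability measures on $\DT$. The following are equivalent:
\begin{enumerate}
\item \textup{(M)} and \textup{(W)} hold.
\item For each $\epsilon>0$ there are a continuous Hilbertian seminorm $\varrho$ and a compact set $\mathcal{K}\subseteq D_{T}(\Phi'_{\varrho})$ with $\mu_{i}(\mathcal{K})\ge1-\epsilon$ for all $i$.
\end{enumerate}
These conditions imply uniform tightness on $\DT$, and are equivalent to it if $\Phi$ is barrelled.
\end{theo}

\begin{proof}
The inclusion $D_{T}(\Phi'_{\varrho})\to\DT$ is continuous, so (2) implies uniform tightness, which implies (W). Also (2) implies (M), because $x^{*}$ is at most a fixed multiple of $\varrho$ for $x\in\mathcal{K}$. If $\Phi$ is barrelled, uniform tightness implies (M) in the same way, by \eqref{eqCpt}.

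Assume (1), let $0<\epsilon<1$, and put $\eta=\epsilon/8$. By (M) there is a continuous Hilbertian seminorm $p$ with $V\le\eta$ on its unit ball, so that $V\le\eta+p^{2}$ everywhere. Choose a continuous Hilbertian $q\ge p$ such that $i_{p,q}$ has finite Hilbert--Schmidt norm $h$. Choose $R>0$ with $h^{2}/R^{2}\le\eta$.

Let $E\subseteq\Phi$ be a finite-dimensional subspace. Take a basis of $E$ made of $q$-orthonormal vectors $\phi_{j}$ and of vectors $\psi_{k}\in\ker q$. For $M>0$ and independent standard normal variables $\gamma_{j},\gamma'_{k}$, let
\[
\zeta=R^{-1}\Big(\sum_{j}\gamma_{j}\phi_{j}+M\sum_{k}\gamma'_{k}\psi_{k}\Big).
\]
Then $\Exp\,p(\zeta)^{2}\le h^{2}/R^{2}\le\eta$. Suppose that a path $x$ satisfies
\[
\sum_{j}x(t)[\phi_{j}]^{2}+M^{2}\sum_{k}x(t)[\psi_{k}]^{2}>R^{2}\quad\text{for some }t.
\]
Then $x(t)[\zeta]$ is centered normal with variance greater than $1$, so $\Exp(1\wedge x^{*}(\zeta))>1/2$. By Fubini's theorem these paths have $\mu_{i}$-measure at most $4\eta=\epsilon/2$. Letting $M\to\infty$, we get $\mu_{i}(O_{E})\le\epsilon/2$, where
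\[
O_{E}=\{x:x^{*}(\phi)>R\text{ for some }\phi\in E\text{ with }q(\phi)\le1\}.
\]
The sets $O_{E}$ are open and increase with $E$. Their union is the complement of $D_{T}(K)$, where $K=\{f\in\Phi'_{q}:q'(f)\le R\}$. Since $\mu_{i}$ is Radon, $\mu_{i}(D_{T}(K))\ge1-\epsilon/2$.

The set $K$ is compact in some Hilbert space $\Phi'_{\varrho}$. The conditional measures $\mu_{i}(\,\cdot\mid D_{T}(K))$ are at most $2\mu_{i}$, so they satisfy (W). By Theorem \ref{thJak} they are uniformly tight on $D_{T}(K)$, and (2) follows.
\end{proof}

Call $\Phi$ \emph{$L^{0}$-barrelled} if every pointwise bounded family of continuous linear maps $X_{i}:\Phi\to L^{0}(\Omega_{i},\mathscr{F}_{i},\Prob_{i})$ is equicontinuous. Taking one-point probability spaces shows that such a space is barrelled.

\begin{theo}\label{thAll}
A locally convex space with its Mackey topology is a Mitoma space if and only if it is nuclear and $L^{0}$-barrelled.
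\end{theo}

\begin{proof}
Suppose that $\Phi$ is nuclear and $L^{0}$-barrelled, and let Radon measures $(\mu_{i})$ satisfy (W). For each Borel map $\tau:\DT\to[0,T]$ with finitely many values, let $X_{i,\tau}(\phi)=x(\tau(x))[\phi]$ under $\mu_{i}$. These linear maps are dominated by $x^{*}(\phi)$. So they are continuous and pointwise bounded, hence equicontinuous.

For fixed $\phi$, let $\tau$ maximize $|x(t)[\phi]|$ over a finite set of times, and let these sets increase to a dense set containing $T$. This shows that
\[
\sup_{\tau}\int(1\wedge|X_{i,\tau}(\phi)|)\,d\mu_{i}=\int(1\wedge x^{*}(\phi))\,d\mu_{i}.
\]
Thus (M) holds, and Theorem \ref{thCrit} gives uniform tightness.

Conversely, let $\Phi$ be a Mitoma space. Constant paths and the continuous map $x\mapsto x(0)$ show the following: a family of Radon probabilities on $\Phi'_{\beta}$ is uniformly tight as soon as its image under $f\mapsto f[\phi]$ is uniformly tight for each $\phi$. We use this three times.

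First apply it to Dirac measures. Every weakly closed, weakly bounded disc in $\Phi'$ is then compact, hence equicontinuous for the Mackey topology. So $\Phi$ is barrelled, and compact subsets of $\Phi'_{\beta}$ are equicontinuous.

Next fix a continuous seminorm $p$. Consider all finitely supported probabilities $\nu$ on $\Phi'$ with $\int|f[\phi]|\,\nu(df)\le p(\phi)$ for all $\phi$. They are uniformly tight, so there is a continuous seminorm $q\ge p$ such that each of them charges the unit ball of $\Phi'_{q}$. Let $f_{1},\dots,f_{n}\ne0$ satisfy $\sum_{j}|f_{j}[\phi]|\le p(\phi)$ for all $\phi$, and put $\sigma=\sum_{j}q'(f_{j})$. The probability giving mass $q'(f_{j})/\sigma$ to the point $\sigma f_{j}/q'(f_{j})$ belongs to our family and is carried by $\{q'=\sigma\}$. Hence $\sigma\le1$. This says that the inclusion $\Phi'_{p}\to\Phi'_{q}$ is absolutely summing.

A product of two absolutely summing operators is nuclear \cite[Sect.\ 3.3]{Pietsch}. So $i_{p,r}$ has a nuclear adjoint for some continuous seminorm $r$. Its second adjoint is then nuclear, and therefore $i_{p,r}$ is absolutely summing. Taking products once more shows that $\Phi$ is nuclear.

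Finally, let $(X_{i})$ be a pointwise bounded family of continuous linear maps into $L^{0}$. By Minlos's theorem \cite[Sect.\ 7.13]{Bog}, there are Radon probabilities $\nu_{i}$ on $\Phi'_{\beta}$ under which $f[\phi]$ has the law of $X_{i}(\phi)$ for every $\phi$. They are uniformly tight, and compact sets are equicontinuous. So $(X_{i})$ is equicontinuous.
\end{proof}

The necessity of nuclearity is in the spirit of the known converses to Minlos's theorem; see \cite{Mush}.

\subsection{Families that are not uniformly tight}

We now prove the converse to Theorem \ref{thUB}(2), in a form that also respects (F).

\begin{prop}\label{prWild}
Let $\Phi$ be a barrelled quasi-(LB) space with no $\omega^{\omega}$-base. There is a countable family of finitely supported probability measures on $\DT$, carried by continuous paths and satisfying \textup{(F)} and \textup{(W)}, such that every compact set is null for some member of the family.
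\end{prop}

The first step shows that (F) does not detect short excursions at random times. For $1\le j\le n$, let $h_{n,j}$ be the tent function of height $1$ supported on $[(j-1)T/n,\,jT/n]$.

\begin{lemm}\label{leHide}
Let $\Phi$ be locally convex, let $(g_{n})\subseteq\Phi'$, and let $\mathcal{P}$ be a family of finitely supported probabilities on $\N$. Suppose that for each $\phi\in\Phi$ and $\epsilon>0$ there is a sequence $r_{n}\to0$ with $\pi\{n:|g_{n}[\phi]|>r_{n}\}\le\epsilon$ for all $\pi\in\mathcal{P}$. Then the measures
\[
\mu_{\pi}=\sum_{n}\frac{\pi(n)}{n}\sum_{j=1}^{n}\delta_{h_{n,j}g_{n}},\qquad\pi\in\mathcal{P},
\]
satisfy \textup{(F)} and \textup{(W)}.
\end{lemm}

\begin{proof}
The set $\{0\}\cup\{rh_{n,j}:n\in\N,\ j\le n,\ |r|\le r_{n}\}$ is compact in the uniform norm, which gives (W). For given $t$ and $n$, at most one of the numbers $h_{n,j}(t)$ is nonzero. Hence
\[
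|1-\widehat{\mu}_{\pi,t}(\phi)|\le\sup_{n}\frac{2\wedge|g_{n}[\phi]|}{n},
\]
and the right side tends to zero as $\phi\to0$.
\end{proof}

The second step is a combinatorial counterpart of Preiss's theorem that $\mathbb{Q}$ is not a Prokhorov space. Fix a bijection $n:\Seq\to\N$.

\begin{lemm}\label{leTree}
Let $\Phi$ be barrelled, and let $(f_{v}:v\in\Seq)\subseteq\Phi'$ satisfy:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item For each $\phi\in\Phi$ and $u\in\Seq$ there is $\rho(u)\in\N$ such that $|f_{v}[\phi]|\le\rho(u)$ whenever $v\supseteq u\cat m$ with $m\ge\rho(u)$.
\item For no $b\in\N^{\N}$ is the set $\{f_{b|k}/n(b|k):k\in\N\}$ equicontinuous.
\end{enumerate}
Then the conclusion of Proposition \ref{prWild} holds.
\end{lemm}

\begin{proof}
Let $(\mathcal{P}_{u}:u\in\Seq)$ be the smallest families of probabilities on $\Seq$ that obey two rules:
\begin{itemize}
\item $\delta_{u}\in\mathcal{P}_{u}$;
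\item if $\pi_{1}\in\mathcal{P}_{u\cat1}$, $\pi_{2}\in\mathcal{P}_{u\cat m}$, and $|v|\le m$ for all $v$ in the support of $\pi_{1}$, then $(\pi_{1}+\pi_{2})/2\in\mathcal{P}_{u}$.
\end{itemize}
Each $\mathcal{P}_{u}$ is countable. Its members have finite support, consisting of extensions of $u$. Identify $\Seq$ with $\N$ by means of $n$, and put $g_{v}=f_{v}/n(v)$ and $\mathcal{P}=\mathcal{P}_{\emptyset}$. We show that the measures $\mu_{\pi}$ of Lemma \ref{leHide} have the required properties.

\emph{Conditions \textup{(F)} and \textup{(W)}.} Fix $\phi$ and $k\in\N$, and let $\rho$ be as in (T1). For $l\in\N$ let $\Theta_{l}$ be the finite set of all $u$ with $|u|\le l$ and $u(j+1)<\rho(u|j)$ for $0\le j<|u|$. Put
\[
L=\max\big(k,\max_{u\in\Theta_{k}}\rho(u)\big),\qquad R=\max_{u\in\Theta_{L}}\max\big(\rho(u),|f_{u}[\phi]|\big).
\]
Call $v$ \emph{large} if $|f_{v}[\phi]|>R$. Let $v$ be large, and let $u$ be its longest initial segment in $\Theta_{L}$. Then $u\ne v$. Also $|u|=L$, since otherwise $v(|u|+1)\ge\rho(u)$, and (T1) would give $|f_{v}[\phi]|\le R$. Therefore
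\begin{equation}\label{eqLarge}
\text{if $v$ is large, then }|v|>L\text{ and }v(j)\le L\text{ for all }j\le k.
\end{equation}

We claim that each $\pi\in\mathcal{P}_{u}$ with $|u|\le k$ gives mass at most $2^{|u|-k}$ to the large nodes. This is trivial for $|u|=k$, and we proceed by downward induction. Let $|u|<k$. The node $u$ is not large, so we may assume that $\pi=(\pi_{1}+\pi_{2})/2$ as in the second rule. If $\pi_{2}$ charges a large node, then $m\le L$ by \eqref{eqLarge}. In that case the nodes charged by $\pi_{1}$ have length at most $L$, and none of them is large. So at most one of $\pi_{1},\pi_{2}$ charges large nodes, and the claim follows.

Thus $\pi\{v:|g_{v}[\phi]|>R/n(v)\}\le2^{-k}$ for all $\pi\in\mathcal{P}$, and Lemma \ref{leHide} applies.

\emph{Failure of tightness.} Let $\mathcal{K}$ be compact, and take $U$ as in \eqref{eqCpt}. By (T2), the set $\Sigma=\{v:g_{v}\notin U^{\circ}\}$ contains an initial segment of every $b\in\N^{\N}$. Call $u$ \emph{good} if some member of $\mathcal{P}_{u}$ is carried by $\Sigma$. Members of $\Sigma$ are good by the first rule. If every $u\cat m$ is good, then $u$ is good by the second rule, with $m$ large.

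If $\emptyset$ were not good, we could therefore build $b\in\N^{\N}$ with no good initial segment, which is impossible. So some $\pi\in\mathcal{P}$ is carried by $\Sigma$. Every path charged by $\mu_{\pi}$ takes a value $g_{v}\notin U^{\circ}$. Hence $\mu_{\pi}(\mathcal{K})=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prWild}]
Let $s\in\Seq$ and let $W$ be a disc. Call $(s,W)$ \emph{tame} if there is a decreasing family $(Y_{b}:b\in\N^{\N})$ of discs, each of which absorbs every point of $C_{s}$, such that every neighborhood containing $W$ contains some $Y_{b}$. Otherwise call $(s,W)$ \emph{wild}. The pair $(\emptyset,\{0\})$ is wild, since otherwise the barrels $\overline{Y_{b}}$ would form an $\omega^{\omega}$-base. Every wild pair $(s,W)$ has the following three properties.

(a) \emph{$\sup\{|f[\phi]|:f\in W^{\circ},\ \phi\in C_{s}\}=\infty$.} Otherwise $rC_{s}\subseteq\overline{W}$ for some $r>0$, by the bipolar theorem. The constant family $Y_{b}=rC_{s}$ would then show that $(s,W)$ is tame.

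(b) \emph{$(s\cat m,W)$ is wild for some $m$.} Otherwise let $(Y^{m}_{b})$ show that $(s\cat m,W)$ is tame. The absolutely convex hulls of the sets $\bigcup_{m}Y^{m}_{b^{m}}$, indexed by $(b^{m})\in(\N^{\N})^{\N}$, show that $(s,W)$ is tame.

(c) \emph{There are discs $W\subseteq W_{1}\subseteq W_{2}\subseteq\cdots$ such that every $(s,W_{m})$ is wild and each point of $\Phi$ is absorbed by some $W_{m}$.} Consider the countably many discs that are absolutely convex hulls of $W$ together with finitely many of the sets $k^{-1}C_{w}$, where $k\in\N$ and $w\in\Seq$. List as $W^{1},W^{2},\dots$ those, if any, for which $(s,W^{j})$ is tame, and let $(Y^{j}_{b})$ be corresponding families.

Suppose that every neighborhood containing $W$ contained some $W^{j}$. Then the discs $\bigcap_{j\le l}Y^{j}_{b^{j}}$, indexed by $(l,b^{1},b^{2},\dots)$, would show that $(s,W)$ is tame. So some neighborhood $U\supseteq W$ contains no $W^{j}$. Enumerate the sets $k^{-1}C_{w}$ that lie in $U$, and let $W_{m}$ be the absolutely convex hull of $W$ and the first $m$ of them. Since $W_{m}\subseteq U$, the pair $(s,W_{m})$ is wild. By \eqref{eqAbs}, each point of $\Phi$ is absorbed by some $W_{m}$. This proves (c).

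Starting from $(s_{\emptyset},W_{\emptyset})=(\emptyset,\{0\})$, apply (b) and then (c) recursively. This gives wild pairs $(s_{u},W_{u})$, $u\in\Seq$, with the following properties:
\begin{itemize}
\item $s_{u\cat m}$ extends $s_{u}$ by one term;
\item $W_{u}\subseteq W_{u\cat1}\subseteq W_{u\cat2}\subseteq\cdots$;
\item each point of $\Phi$ is absorbed by $W_{u\cat m}$ for some $m$.
\end{itemize}
By (a), choose $f_{u}\in W_{u}^{\circ}$ with $\sup_{\phi\in C_{s_{u}}}|f_{u}[\phi]|>n(u)\,|u|$.

Given $\phi$ and $u$, there is $\rho\in\N$ with $\phi\in\rho W_{u\cat\rho}$. If $v\supseteq u\cat m$ and $m\ge\rho$, then $W_{v}\supseteq W_{u\cat\rho}$, so $|f_{v}[\phi]|\le\rho$. This is (T1).

Given $b\in\N^{\N}$, there is $a\in\N^{\N}$ with $s_{b|k}=a|k$ for all $k$. If $U$ is any neighborhood, then $C_{a|k}\subseteq kU$ for large $k$ by \eqref{eqAbs}, and so $f_{b|k}/n(b|k)\notin U^{\circ}$. This is (T2). Lemma \ref{leTree} completes the proof.
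\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
Theorem \ref{thAll} gives (1) $\Rightarrow$ (2), and Proposition \ref{prWild} gives (2) $\Rightarrow$ (3). Assume (3). If Radon measures $(\mu_{i})$ satisfy (W), they satisfy (M) by Theorem \ref{thUB}(2). They are then uniformly tight by Theorem \ref{thCrit}. This proves (1).

Still assuming (3), let $\mu$ be a Borel probability measure on $\DT$ and let $\epsilon>0$. Put $\mathcal{X}_{u}=\bigcup_{b\supseteq u}D_{T}(U_{b}^{\circ})$. Then $\mathcal{X}_{\emptyset}=\DT$ by \eqref{eqCpt}, and $\mathcal{X}_{u\cat m}\uparrow\mathcal{X}_{u}$. So there is $b$ with $\mu^{*}(\mathcal{X}_{b|k})>1-\epsilon$ for all $k$. The closed sets $D_{T}(G_{b|k}^{\circ})$ contain $\mathcal{X}_{b|k}$ and decrease with $k$. Hence $\mu(D_{T}(K))\ge1-\epsilon$, where $K=\bigcap_{k}G_{b|k}^{\circ}$. By \eqref{eqAbs} the weakly closed disc $K$ is weakly bounded, so it is the polar of a neighborhood. Thus $K$ is compact metrizable and $D_{T}(K)$ is Polish. It follows that $\mu$ is Radon.
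\end{proof}

\begin{rema}
Under the conditions of Theorem \ref{thMain}, tightness of the projections also suffices on $D_{\infty}(\Phi'_{\beta})$. Apply the theorem to the images of the measures under the continuous truncation maps into $D_{l+1}(\Phi'_{\beta})$, $l\in\N$, that define the topology (see \cite[Sect.\ 5.2]{FM}). This gives compact containment on each interval $[0,l]$. The compact subsets of $\Phi'_{\beta}$ are metrizable. So by \cite[Theorem 4.6]{Jak}, compact containment and tightness of the projections imply uniform tightness.
\end{rema}

\section{Weak Convergence on the Skorokhod Space}\label{seWeak}

For weak convergence neither (F) nor an $\omega^{\omega}$-base is needed.

\begin{theo}[L\'evy's continuity theorem]\label{thLevy}
Let $\Phi$ be a barrelled nuclear quasi-(LB) space, and let $(\mu_{n})$ be a sequence of Radon probability measures on $\DT$ satisfying \textup{(W)}.
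\begin{enumerate}
\item Every subsequence has a further subsequence that is uniformly tight and converges weakly to a Radon probability measure.
\item If the law of $(x(t_{1})[\phi_{1}],\dots,x(t_{m})[\phi_{m}])$ under $\mu_{n}$ converges weakly for every choice of $m$, $t_{j}$ and $\phi_{j}$, then $(\mu_{n})$ converges weakly to a Radon probability measure.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{thUB}(1), every subsequence has a further subsequence satisfying (M). By Theorem \ref{thCrit} the latter is uniformly tight, and the compact sets can be taken metrizable. Such a sequence has a weakly convergent subsequence with a Radon limit \cite[Theorem 8.6.7]{Bog}. This proves (1).

For (2), let $\mu$ and $\mu'$ be Radon limits of two subsequences. The map $x\mapsto(x(\cdot)[\phi_{j}])_{j\le m}$ into $D_{T}(\R^{m})$ is continuous. The images of $\mu$ and $\mu'$ under it have the same finite-dimensional distributions on a dense set of times containing $T$, so these images coincide. The bounded continuous functions that factor through such maps form an algebra that contains the constants and separates points. By the Stone--Weierstrass theorem this algebra determines Radon measures. Hence $\mu=\mu'$, and (2) follows from (1).
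\end{proof}

\section{Remarks and Examples}\label{seEx}

\subsection{Spaces on which the criterion holds}

Consider the class of quasi-(LB) spaces that have an $\omega^{\omega}$-base. It contains the Banach spaces. It is stable under closed subspaces and Hausdorff quotients, as one sees by taking traces and images of the two families. It is stable under countable products, with the families $\prod_{n}B^{n}_{a^{n}}$ and $\prod_{n\le l}U^{n}_{b^{n}}\times\prod_{n>l}\Phi_{n}$. It is stable under countable direct sums, with the families $\bigoplus_{n\le l}B^{n}_{a^{n}}$ and $\bigoplus_{n}U^{n}_{b^{n}}$.

By Theorem \ref{thMain}, every barrelled nuclear space obtained from Banach spaces by these operations is a Mitoma space. This includes the spaces of Mitoma and Fouque. It also includes every barrelled nuclear countable projective limit of Hausdorff (LF)-spaces. Examples are the distributions $\mathscr{D}'(U)$, the real-analytic functions $\mathscr{A}(U)$ on an open set $U\subseteq\R^{d}$, and $\mathscr{O}_{M}(\R^{d})$. The last two are barrelled by theorems of Martineau \cite{Mar} and Grothendieck \cite{Gro}.

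\subsection{Spaces on which the criterion fails}

\begin{exam}[A complete ultrabornological nuclear space]\label{exTree}
For $a\in\N^{\N}$ let $S_{a}=\{v\in\Seq:v(j)\le a(j)\text{ for }j\le|v|\}$. Let $\Phi$ be the space of functions $\phi:\Seq\to\R$ supported in some $S_{a}$. Give it the locally convex inductive topology of the Fr\'echet spaces $\R^{S_{a}}$. Then $\Phi$ is ultrabornological.

Call $y:\Seq\to[0,\infty)$ a \emph{weight} if its support meets every $S_{a}$ in a finite set. The seminorm $p_{y}(\phi)=\sum_{v}y_{v}|\phi_{v}|$ is then continuous. Conversely, if $p$ is a continuous seminorm, then $y_{v}=p(\one_{\{v\}})$ is a weight and $p\le p_{y}$. So the $p_{y}$ generate the topology. Since $(2^{n(v)}y_{v})$ is again a weight, $\Phi$ is nuclear by the Grothendieck--Pietsch criterion \cite[Sect.\ 6.1]{Pietsch}.

If a function $\phi$ is supported in no $S_{a}$, its support contains nodes $v_{l}$ with $v_{l}(j)\to\infty$ for some fixed $j$. A suitable weight carried by these nodes gives $p_{y}(\phi)=\infty$. Thus $\Phi$ consists of all functions for which every $p_{y}$ is finite, and so it is complete. The Banach discs
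\[
B_{a}=\{\phi\in\R^{S_{a}}:|\phi_{v}|\le a(|v|+1)\text{ for all }v\}
\]
show that $\Phi$ is a quasi-(LB) space.

Put $f_{v}[\phi]=n(v)\phi_{v}$. If $\phi$ is supported in $S_{a}$, then (T1) holds with $\rho(u)=a(|u|+1)+1$. An equicontinuous set of coordinate functionals is dominated by some $p_{y}$, and the support of $y$ contains only finitely many of the nodes $b|k\in S_{b}$. This gives (T2). By Lemma \ref{leTree}, some countable family satisfies (F) and (W) but is not uniformly tight. Theorem \ref{thLevy} nevertheless applies to this space.
\end{exam}

\begin{exam}[A metrizable ultrabornological nuclear space]\label{exDens}
Let $\Phi\subseteq\R^{\N}$ consist of the sequences whose support has density zero, with the topology of pointwise convergence. This is a classical example of a barrelled dense subspace (cf.\ \cite{Ben}). It is nuclear and metrizable, so it has an $\omega^{\omega}$-base.

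Suppose that a seminorm $p$ is continuous on $\R^{J}$ for every set $J$ of density zero. Then $\{n:p(\one_{\{n\}})\ne0\}$ meets every such $J$ in a finite set, so it is finite, and $p$ is continuous. Hence $\Phi$ is ultrabornological.

Apply Lemma \ref{leHide} with $g_{n}[\phi]=\phi_{n}$ and with $\pi_{N}$ uniform on $\{1,\dots,N\}$. Its hypothesis holds with $r_{n}=|\phi_{n}|$ for $n\le n_{0}$ and $r_{n}=0$ afterwards, if $n_{0}$ is large enough. The measures $\mu_{\pi_{N}}$ satisfy (F) and (W), and $x^{*}(\phi)\to0$ in probability for each $\phi$. So the only possible weak limit of a subsequence is the point mass at the zero path.

However, the $\ell^{1}$ norm is continuous on $\Phi'_{\beta}$, because the finitely supported sequences bounded by $1$ form a bounded subset of $\Phi$. Under every $\mu_{\pi_{N}}$ we have $\sup_{t}\|x(t)\|_{1}=1$ almost surely. Thus no subsequence converges weakly. Also no subsequence is uniformly tight, since an equicontinuous set contains only finitely many $g_{n}$.
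\end{exam}

The second example shows that the quasi-(LB) hypothesis cannot be dropped from Theorem \ref{thLevy}, nor from the implication (3) $\Rightarrow$ (1) of Theorem \ref{thMain}. It cannot be dropped from (1) $\Rightarrow$ (3) either. For uncountable $\Gamma$, the nuclear space $\R^{\Gamma}$ is a Baire space, so it is $L^{0}$-barrelled and hence a Mitoma space. It has no $\omega^{\omega}$-base, because a Baire locally convex space with such a base is metrizable \cite{CKS}. Outside the quasi-(LB) class we have only the characterization in Theorem \ref{thAll}.

\subsection{Comparison with earlier statements}

Both examples contradict Theorems 5.2 and 5.5 of \cite{FM}. After the paths are extended by zero, they also contradict Theorem 1.1 of \cite{FM2}. Two steps in \cite{FM} are responsible.

First, the proof of Theorem 5.2 applies Proposition 5.4 on the completion of $\Phi$ for a weaker topology, although (W) is known only on $\Phi$ itself. Second, Proposition 5.7 claims that sequentially lower semicontinuous pseudo-seminorms on an ultrabornological space are continuous. In Example \ref{exDens} this fails for
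\[
\phi\mapsto\sup_{N}\frac1N\sum_{n\le N}(1\wedge|\phi_{n}|),
\]
which is at least $1/2$ on the null sequence $\one_{(N,2N]}$.

For Radon measures on an arbitrary nuclear space, the conclusion of \cite[Theorem 5.2]{FM} is restored by replacing (F) with (M). Indeed, the seminorms $\varrho$ given by Theorem \ref{thCrit} for $\epsilon=1,\frac12,\frac13,\dots$ generate the weaker countably Hilbertian topology required there. For all the spaces listed in Sect.\ 6.1, that conclusion holds under (W) alone.

\begin{thebibliography}{99}
\bibitem{Ben} G. Bennett, A new class of sequence spaces with applications in summability theory, \emph{J. Reine Angew. Math.} 266 (1974), 49--75.
\bibitem{Bog} V. I. Bogachev, \emph{Measure Theory}, Vol.\ II, Springer, 2007.
\bibitem{CKS} B. Cascales, J. K\c{a}kol and S. A. Saxon, Metrizability vs.\ Fr\'echet--Urysohn property, \emph{Proc. Amer. Math. Soc.} 131 (2003), 3623--3631.
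\bibitem{Chr} J. P. R. Christensen, \emph{Topology and Borel Structure}, North-Holland, 1974.
\bibitem{FM} C. A. Fonseca-Mora, Tightness and weak convergence of probabilities on the Skorokhod space on the dual of a nuclear space and applications, arXiv:1806.10231. Theorem numbers refer to the arXiv version.
\bibitem{FM2} C. A. Fonseca-Mora, Tightness and weak convergence in the topology of local uniform convergence for stochastic processes in the dual of a nuclear space, arXiv:2312.04612.
\bibitem{Fouque} J.-P. Fouque, La convergence en loi pour les processus \`a valeurs dans un espace nucl\'eaire, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 20 (1984), 225--245.
\bibitem{Gro} A. Grothendieck, Produits tensoriels topologiques et espaces nucl\'eaires, \emph{Mem. Amer. Math. Soc.} 16 (1955).
\bibitem{Jak} A. Jakubowski, On the Skorokhod topology, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22 (1986), 263--285.
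\bibitem{Kou} M. A. Kouritzin, On tightness of probability measures on Skorokhod spaces, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5675--5700.
\bibitem{Mar} A. Martineau, Sur la topologie des espaces de fonctions holomorphes, \emph{Math. Ann.} 163 (1966), 62--88.
\bibitem{Mitoma} I. Mitoma, Tightness of probabilities on $C([0,1];\mathscr{S}')$ and $D([0,1];\mathscr{S}')$, \emph{Ann. Probab.} 11 (1983), 989--999.
\bibitem{Mush} D. Kh. Mushtari, Certain general questions of the theory of probability measures in linear spaces, \emph{Theory Probab. Appl.} 18 (1973), 64--75.
\bibitem{Nik} E. M. Nikishin, Resonance theorems and superlinear operators, \emph{Russian Math. Surveys} 25 (1970), no.\ 6, 125--187.
\bibitem{Pietsch} A. Pietsch, \emph{Nuclear Locally Convex Spaces}, Springer, 1972.
\bibitem{Preiss} D. Preiss, Metric spaces in which Prohorov's theorem is not valid, \emph{Z. Wahrsch. Verw. Gebiete} 27 (1973), 109--116.
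\bibitem{Schaefer} H. H. Schaefer, \emph{Topological Vector Spaces}, 2nd ed., Springer, 1999.
\bibitem{Val} M. Valdivia, Quasi-LB-spaces, \emph{J. London Math. Soc.} (2) 35 (1987), 149--168.
\end{thebibliography}

\end{document}
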